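\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Hlam}{H_{\lambda}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A minimum principle for the projective heat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quang-Nhat Le placed Richard Schwartz's projective heat map in a one-parameter family, and showed with
the help of a computer that, for every positive parameter, the iterates of a convex pentagon approach
the regular class exponentially fast. In this paper, we give a short proof by hand: the smallest of five
classical invariants of the pentagon covers a fixed fraction of its distance to the golden ratio at each
step. The resulting estimate is uniform over all convex pentagons. Negative parameters follow by
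conjugation.
\end{abstract}

\maketitle

\section{Introduction}
The midpoint map replaces the vertices of a polygon by the averages of neighboring vertices. Like the
heat equation, it can be studied in two ways. One can diagonalize it by the Fourier transform, or one can
observe that averaging never lowers a minimum. The first method needs linearity. We will see that the
second one survives in a non-linear setting.

Schwartz has proposed two projective counterparts of the midpoint map. The pentagram map \cite{S2} is
integrable \cite{OST}, and does not make polygons regular. The projective heat map \cite{S1} does so for
almost every pentagon; its complex dynamics is studied in \cite{KR}. Le \cite{L1} joined the two by a
family of maps $\Hlam$, in which $H_0$ is the pentagram map and $H_1$ is the projective heat map.

Our purpose is to give a simple proof of Le's convergence theorem \cite[Theorem 2]{L1}. Let
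$\phi=(1+\sqrt5)/2$. Let $\star$ be the relabeling of pentagons given by $(\star A)_i=A_{2i}$, with
indices modulo $5$. The images under $\star$ of convex and regular pentagons are called
\textit{star-convex} and \textit{star-regular}.

\begin{thm}\label{thm:main}
The following holds for projective classes of pentagons.
\begin{itemize}
\item[(i)] If $\lambda>0$ and $A$ is convex, then the iterates $\Hlam^k(A)$ are convex and converge
exponentially to the regular class. More precisely, their flag invariants satisfy
\[ \big|x_i(\Hlam^k(A))-1/\phi\big|\le(1-\theta)^k,\qquad\text{where }
\theta=\frac{\lambda^2}{4(1+\lambda)^4}. \]
\item[(ii)] If $\lambda<0$ and $A$ is star-convex, then the iterates $\Hlam^k(A)$ are star-convex and
converge exponentially to the star-regular class.
\end{itemize}
\end{thm}

The statement printed in \cite{L1} says ``convex'' for both signs of $\lambda$. For $\lambda<0$ that
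wording is false, as we show in Section \ref{sec:negative}. Part (ii) is what the argument given there
establishes.

Le's proof, which follows Schwartz's treatment of $\lambda=1$, shows that the product of the flag
invariants increases. The numerator of the increment has degree $14$ in $\lambda$. Its fourteen nonzero
coefficients are polynomials in two variables, and a computer certifies the positivity of each one on
three regions by the method of positive dominance. Convexity and the rate of convergence need separate
arguments.

We follow the smallest invariant instead of the product. This means that $\Hlam$ only has to be estimated
at a local minimum of the invariants, where all the relevant terms have the same sign. Two $3\times3$
determinants and three short identities then give convexity, convergence and the rate together. The
coordinates we use are not new. They are those of Gauss's \textit{pentagramma mirificum} and Coxeter's
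frieze patterns (\cite{C} and \cite{M}), and we obtain them from normalized lifts as in \cite{OST}. The
conjugation between positive and negative parameters is due to Le. Everything we need is proved below.

Section 2 sets up the maps and the coordinates. Section 3 contains the proof of Theorem \ref{thm:main},
and Section 4 mentions two questions that it leaves open.

\section{Basic definitions}
A pentagon $A=(A_0,\ldots,A_4)$ in $\RR P^2$ is \textit{generic} if no three vertices are collinear, and
\textit{convex} if it is a strictly convex polygon in some affine patch. Indices are always taken modulo
$5$. We write $[u,v,w]$ for the determinant of three vectors in $\RR^3$.

\subsection{The heat maps}
Given a generic pentagon $A$ and $\lambda\in\RR$, choose projective coordinates in which
\begin{equation}\label{eq:square}
A_{i+1}=(-1,1),\quad A_{i+2}=(1,1),\quad A_{i+3}=(1,-1),\quad A_{i+4}=(-1,-1).
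\end{equation}
The $i$-th vertex $B_i$ of $\Hlam(A)$ is the point $(\lambda,0)$. This construction commutes with
projective transformations and with dihedral relabelings.

The vectors $u_1=(-1,1,1),\ldots,u_4=(-1,-1,1)$ representing the points \eqref{eq:square} satisfy
$u_1-u_2+u_3-u_4=0$, and this relation determines such representatives up to a common factor. So, for
any representatives satisfying it, $B_i$ is represented by
\begin{equation}\label{eq:rule}
(1-\lambda)u_1+\lambda u_2+u_3,
\end{equation}
because in the above coordinates this vector is $2(\lambda,0,1)$.

\subsection{Frieze invariants}
For a lift $v=(v_0,\ldots,v_4)$ of a generic pentagon to $\RR^3$, set
\begin{equation}\label{eq:inv}
d_i=[v_i,v_{i+2},v_{i+3}],\qquad e_i=[v_{i-1},v_i,v_{i+1}],\qquad
a_i=\frac{d_i\,e_i}{e_{i-1}\,e_{i+1}}.
\end{equation}
The numbers $a_i$ do not depend on the lift and are projective invariants.

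A pentagon is convex if and only if it has a lift with all $d_i,e_i>0$. Necessity is clear. Conversely,
for such a lift, the linear form $\sum_i[v_i,v_{i+1},\,\cdot\,]$ is positive on every $v_j$, and in the
affine patch it defines, each edge has the other three vertices strictly on one side.

Let $A$ be convex. We can rescale a lift of this kind by positive factors so that all $e_i=1$, and hence
$d_i=a_i$. Indeed, the linear system $t_{i-1}+t_i+t_{i+1}=-\log e_i$ is nonsingular, because a solution of
the homogeneous system has periods $3$ and $5$, so it is constant and therefore zero. We call the
resulting lift \textit{normalized}. By Cramer's rule, it satisfies
\begin{equation}\label{eq:linear}
v_{i+1}-a_{i+1}v_{i+2}+a_{i+4}v_{i+3}-v_{i+4}=0.
\end{equation}
In particular, in the basis $(v_4,v_0,v_1)$ we have
\begin{equation}\label{eq:basis}
v_2=(1,-a_4,a_2),\qquad v_3=(a_3,-a_1,1).
\end{equation}
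Thus the $a_i$ determine the class of $A$, and it depends smoothly on them. Computing $[v_0,v_2,v_3]$ from
\eqref{eq:basis} and shifting the indices, we get Gauss's relations
\begin{equation}\label{eq:gauss}
a_{i+2}\,a_{i+3}=1+a_i.
\end{equation}
They imply $1+a_1+a_4=a_4(a_3+1)=a_0a_1a_4$, that is,
\begin{equation}\label{eq:neighbors}
1+a_0=(1+1/a_1)(1+1/a_4).
\end{equation}
For the regular class, the $a_i$ are equal and positive, so $a_i=\phi$.

The \textit{flag invariants} of \cite{S1} and \cite{L1} are, up to their numbering, the cross-ratios
$x_i=a_i/(1+a_i)$ of the four lines joining $A_i$ to the other vertices. In these terms,
\eqref{eq:neighbors} reads $x_0=1-x_1x_4$.

\section{Convergence of pentagons}

\subsection{The heat maps in frieze coordinates}
Define
\begin{align*}
\eps(x,y)&=(1+\lambda)(1+\lambda^2)\,xy+\lambda(2+\lambda)(x+y)+\lambda^2(3-\lambda),\\
\delta(x,y)&=\lambda(1+\lambda)(2+\lambda)\,xy+(1+2\lambda+2\lambda^2)(x+y)+1+3\lambda.
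\end{align*}

\begin{prop}\label{prop:formula}
Let $A$ be convex and $\lambda\in\RR$. Then $\Hlam(A)$ has a lift whose determinants are
$e'_i=\eps(a_{i+2},a_{i+3})$ and $d'_i=\delta(a_{i+1},a_{i+4})$.
\end{prop}

\begin{proof}
Take a normalized lift of $A$. By \eqref{eq:rule} and \eqref{eq:linear}, the vertex $B_i$ lifts to
\begin{align*}
b_i&=(1-\lambda)v_{i+1}+\lambda a_{i+1}v_{i+2}+a_{i+4}v_{i+3}\\
&=(1-\lambda)v_{i+4}+a_{i+1}v_{i+2}+\lambda a_{i+4}v_{i+3}.
\end{align*}
It suffices to compute $e'_0$ and $d'_0$. We write $\nu=1+\lambda$ and use \eqref{eq:gauss} freely.

For $e'_0$, use the basis $(v_0,v_2,v_3)$, which has determinant $a_0$. By \eqref{eq:linear}, we have
$a_0v_1=(1,a_3,-1)$ and $a_0v_4=(1,-1,a_2)$. Taking $b_4$, $a_0b_0$, $b_1$ as rows and clearing the first
column, we find
\begin{align*}
e'_0&=\begin{vmatrix}1&\nu a_3&-\lambda\\ 1-\lambda&a_3+\lambda&a_2+\lambda\\
1&-\lambda&\nu a_2\end{vmatrix}\\
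&=(\lambda+\lambda^2a_3)(\nu a_2+\lambda)+(a_2+2\lambda-\lambda^2)(\nu a_3+\lambda)=\eps(a_2,a_3).
\end{align*}
For $d'_0$, use the basis $(v_4,v_0,v_1)$ and \eqref{eq:basis}. Taking $b_0,b_2,b_3$ as rows and expanding
along the first row, we find
\begin{align*}
d'_0&=\begin{vmatrix}1+\nu a_1&-\nu a_1a_4&1+\nu a_4\\ a_3&\lambda a_1&1-\lambda\\
1-\lambda&\lambda a_4&a_2\end{vmatrix}\\
&=\lambda(1+\nu a_1)(1+\lambda a_4)+\nu a_1a_4(a_0+2\lambda-\lambda^2)
+\lambda(1+\nu a_4)(1+\lambda a_1).
\end{align*}
Since $a_0a_1a_4=1+a_1+a_4$, this equals $\delta(a_1,a_4)$.
\end{proof}

Whenever $\Hlam(A)$ is generic, its invariants $a'_i$ are therefore given by the cyclic shifts of
\begin{equation}\label{eq:map}
a'_0=\frac{\delta(a_1,a_4)\,\eps(a_2,a_3)}{\eps(a_1,a_2)\,\eps(a_3,a_4)}.
\end{equation}
If $\lambda>0$, then clearly $d'_i>0$, and \eqref{eq:gauss} gives
\begin{equation}\label{eq:positive}
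e'_i=(1+\lambda)(1+\lambda^2)\,a_i+\lambda(2+\lambda)(a_{i+2}+a_{i+3})+1+\lambda+4\lambda^2>0.
\end{equation}
Hence $\Hlam(A)$ is again convex for $\lambda>0$.

\subsection{Conjugation}
The next fact is Proposition 1 of \cite{L1}.

\begin{prop}\label{prop:conj}
For $\lambda\ne0$, we have $\Hlam\circ\star=\star\circ H_{-1/\lambda}$ on generic pentagons.
\end{prop}

\begin{proof}
Place $A_1,\ldots,A_4$ as in \eqref{eq:square}. The projective map $(X,Y)\mapsto(-1/X,-Y/X)$ sends them to
$A_2,A_4,A_1,A_3$, which are the vertices $1,2,3,4$ of $\star A$. So vertex $0$ of $\Hlam(\star A)$ is the
image $(-1/\lambda,0)$ of $(\lambda,0)$, and this is vertex $0$ of $H_{-1/\lambda}(A)$. After a shift of
the labels, vertex $i$ of the former is vertex $2i$ of the latter.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (ii) follows from Part (i) and Proposition \ref{prop:conj}, since the relabeling $\star$ is a
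diffeomorphism of the space of generic classes. So let $\lambda>0$ and let $A$ be convex. We have already
seen that its iterates are convex. The heart of the proof is the following lemma, which of course holds
with shifted indices too.

\begin{lem}[Local minima rise]\label{lem:key}
Suppose that $a_0\le a_1$ and $a_0\le a_4$. Then $a_3\le a_1$, $a_2\le a_4$, $a_0\le\phi$, and
\[ a_0+\theta(\phi-a_0)\le a'_0\le\phi. \]
\end{lem}

We first deduce the theorem from it. Let $m=\min_i a_i$. After a dihedral relabeling, $a_0=m$ and
$a_3\le a_2$. The lemma gives $m\le\phi$ and $a_3\le a_2\le a_4$, so it applies at the index $3$ as well.
Therefore, both $a'_0$ and $a'_3$ lie in $[m^*,\phi]$, where $m^*=m+\theta(\phi-m)$. By \eqref{eq:gauss},
the remaining invariants are
\[ a'_1=\frac{1+a'_3}{a'_0},\qquad a'_2=\frac{1+a'_0}{a'_3},\qquad a'_4=\frac{1+a'_2}{a'_0}. \]
Each of them in turn is at least $(1+m^*)/\phi\ge m^*$. This is the minimum principle:
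$\min_i a'_i\ge m^*$.

By induction, the smallest invariant $m_k$ of $\Hlam^k(A)$ satisfies $0\le\phi-m_k\le\phi(1-\theta)^k$.
For the smallest flag invariant $\xi=m_k/(1+m_k)$, this gives
\[ 0\le\frac1\phi-\xi=\frac{\phi-m_k}{\phi^2(1+m_k)}\le\frac{(1-\theta)^k}{\phi}. \]
On the other side, every flag invariant of $\Hlam^k(A)$ satisfies
\[ x_i-\frac1\phi=\frac1{\phi^2}-x_{i-1}x_{i+1}\le\frac1{\phi^2}-\xi^2
\le\frac2\phi\Big(\frac1\phi-\xi\Big)\le(1-\theta)^k. \]
This proves Theorem \ref{thm:main}, and only the lemma remains.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $a=a_0$ and $w=a_1a_4$, so that $a_1+a_4=aw-1$. Using \eqref{eq:gauss}, set
\begin{gather*}
z=(a_1-a_3)(a_4-a_2)=w+a-aw,\\
h=a_1a_4-a_2a_3=w-1-a,\qquad g=(\phi-a)(a+1/\phi)=1+a-a^2.
\end{gather*}

\textit{Signs.} We have $a_1(1+a)=a_1a_2a_3=a_3(1+a_4)$, so $a\le a_4$ gives $a_3\le a_1$. Symmetrically,
$a_2\le a_4$. Hence $z\ge0$ and $h\ge0$. By \eqref{eq:neighbors}, $1+a\le(1+1/a)^2$, which means that
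$g\ge0$ and $a\le\phi$. Finally, $1+2\sqrt w\le1+a_1+a_4=aw\le\phi w$, which forces $w\ge\phi^2$.

\textit{Identities.} Any function $f(x,y)=\alpha xy+\beta(x+y)+\gamma$ satisfies
\[ f(a_1,a_2)f(a_3,a_4)-f(a_1,a_4)f(a_2,a_3)=(\beta^2-\alpha\gamma)\,z, \]
by the multiplicativity of $2\times2$ determinants. For $f=\eps$, we have
$\beta^2-\alpha\gamma=\lambda^2\tau$, where
\[ \tau=1+2\lambda-\lambda^2-2\lambda^3+\lambda^4=(\lambda^2-\lambda-1)^2. \]
So \eqref{eq:map} becomes
\begin{equation}\label{eq:fraction}
a'_0=\frac{D}{E+\mu z},\qquad\text{with }\mu=\frac{\lambda^2\tau}{e'_0}\ge0,
\end{equation}
where
\begin{align*}
D&=\delta(a_1,a_4)=aw+(2w+2aw+1)\lambda+(3w+2aw-2)\lambda^2+w\lambda^3,\\
E&=\eps(a_1,a_4)=w+(w+2aw-2)\lambda+(w+aw+2)\lambda^2+(w-1)\lambda^3.
\end{align*}
Note that $E>0$, because $w>1$ and $aw>1$. Comparing the coefficients of $1,\lambda,\lambda^2,\lambda^3$
shows that
\begin{align}
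\phi E-D&=(1-\lambda/\phi)^2\,\big((\phi-a)w+\phi\lambda(w-\phi^2)\big),\label{eq:upper}\\
D-aE&=\big((1+2a)z+h+2g\big)\lambda+(2h+wg)\lambda^2+z\lambda^3.\label{eq:lower}
\end{align}

\textit{The upper bound.} By \eqref{eq:fraction} and \eqref{eq:upper}, we have $a'_0\le D/E\le\phi$.

\textit{The lower bound.} By \eqref{eq:positive}, $e'_0\ge(1+\lambda)(1+\lambda^2)a$. Also,
$\lambda\tau\le\lambda+2\lambda^2+\lambda^5\le(1+\lambda)(1+\lambda^2)^2$. Therefore
$a\mu\le\lambda+\lambda^3$, and \eqref{eq:lower} gives
\[ D-a(E+\mu z)\ge\lambda^2wg\ge\tfrac12\lambda^2w(\phi-a). \]
This already shows that $a'_0\ge a$. For the rate, we bound the denominator crudely. We have $\mu\le\tau$
by \eqref{eq:positive}. Since $w\ge1$ and $a\le2$, we also have $z\le w$ and
$E\le w(1+5\lambda+5\lambda^2+\lambda^3)$. Thus $E+\mu z\le2w(1+\lambda)^4$, and
\[ a'_0-a=\frac{D-a(E+\mu z)}{E+\mu z}\ge\frac{\lambda^2}{4(1+\lambda)^4}\,(\phi-a). \qedhere \]
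\end{proof}

\textbf{Remark.} The identities \eqref{eq:fraction} and \eqref{eq:upper} hold for every convex pentagon.
At $\lambda=\phi$ they give $\mu=0$ and $D=\phi E$, so $a'_i=\phi$ for all $i$. Being an identity of
rational functions, this extends to all generic pentagons with generic image. We thus recover by hand Le's
theorem that $H_\phi$ makes a pentagon regular in one step (\cite[Theorem 3]{L1} and \cite{L2}).

\subsection{Negative parameters}\label{sec:negative}
One cannot replace ``star-convex'' by ``convex'' in Part (ii). Take $\lambda=-1$, so that
$\eps(x,y)=4-x-y$ and $\delta(x,y)=x+y-2$. By \eqref{eq:map}, the regular class is fixed, so its iterates do
not approach the star-regular class. It does not help to exclude this one class. The convex pentagon
defined by \eqref{eq:basis} with
\[ (a_0,\ldots,a_4)=(3\phi+1,\ 1/\phi,\ \phi^2,\ \phi^2,\ 1/\phi) \]
is not regular, but \eqref{eq:map} shows that its image under $H_{-1}$ is.

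\section{Further directions}
We have not tried to optimize $\theta$. Le \cite{L1} computed that the derivative of $\Hlam$ at the regular
class is the scalar $\kappa=(\lambda-\phi)^2/\big((\lambda+\phi^3)(\lambda+\phi^{-1})\big)$. Is it true that
$a'_i-\phi\le\kappa\,(a_i-\phi)$ for every convex pentagon and every $\lambda>0$? This would be a maximum
principle with the best possible constant.

For convex $n$-gons with $n\ge6$, the rule \eqref{eq:rule} still reduces $\Hlam$ to $3\times3$ determinants.
However, we used Gauss's relations to control the whole pentagon by two local minima, and those relations
are special to $n=5$. It would be interesting to know whether some projective invariant obeys a minimum
principle for larger $n$.

\begin{thebibliography}{OST}

\bibitem[C]{C} H. S. M. Coxeter, \textit{Frieze patterns}, Acta Arith. \textbf{18} (1971), 297--310.

\bibitem[KR]{KR} S. R. Kaschner and R. K. W. Roeder, \textit{Complex perspective for the projective heat
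map acting on pentagons}, arXiv:1608.09001.

\bibitem[L1]{L1} Q.-N. Le, \textit{A family of projective heat maps} (also titled \textit{A family of
projectively natural polygon iterations}), arXiv:1602.02699.

\bibitem[L2]{L2} Q.-N. Le, \textit{A projective analogue of Napoleon's and Varignon's theorems},
arXiv:1609.04513.

\bibitem[M]{M} S. Morier-Genoud, \textit{Coxeter's frieze patterns at the crossroads of algebra, geometry
and combinatorics}, Bull. Lond. Math. Soc. \textbf{47} (2015), 895--938.

\bibitem[OST]{OST} V. Ovsienko, R. E. Schwartz and S. Tabachnikov, \textit{The pentagram map: a discrete
integrable system}, Comm. Math. Phys. \textbf{299} (2010), 409--446.

\bibitem[S1]{S1} R. E. Schwartz, \textit{The Projective Heat Map}, Mathematical Surveys and Monographs
\textbf{219}, American Mathematical Society, 2017.

\bibitem[S2]{S2} R. E. Schwartz, \textit{The pentagram map}, Experiment. Math. \textbf{1} (1992), 71--81.

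\end{thebibliography}

\end{document}
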